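\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Reg}{\mathscr R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the threshold asymptotics for FRI]{A short proof of the
threshold asymptotics for finitary random interlacements in dimensions $d\ge4$}
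\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bi, Cai, Li, R\'ath and Zhang determined the first-order behavior of the critical
intensity of finitary random interlacements on $\Z^d$, $d\ge4$, as the mean length
of the trajectories diverges. We give a short proof of their theorem under the same
hypotheses. It rests on a law of large numbers for the Minkowski difference of two
random walks. The lower bound then follows from the Cauchy--Schwarz inequality, and
the upper bound from a change of measure and a Peierls argument.
\end{abstract}
\maketitle

\section{Introduction}

The model of finitary random interlacements (FRI) is due to Bowen \cite{Bowen}. Its
parameters are an intensity $u>0$ and a law $\rho$ on $\mathbb N=\{0,1,\dots\}$,
whose $i$-th moment we write as $\mu_i(\rho)$. Every site of $\Z^d$ emits a Poisson
number of simple random walks, with mean $u/(\mu_1(\rho)+1)$, and every walk makes a
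$\rho$-distributed number of steps, all choices being independent. The traversed
edges form a random graph $\mathcal I^{u,\rho}$, which increases with $u$. Its
percolation threshold is
\[
u_*(\rho):=\inf\{u>0:\PP[0\text{ lies in an infinite cluster of }\mathcal I^{u,\rho}]>0\}.
\]

For geometric lengths, the phase transition was studied in \cite{PYZ,CZ21}. Cai and
Zhang \cite{CZ23} showed that for a large mean length $T$ the threshold has order
$T^{-1/2}$, $T^{-1}\log T$ or $T^{-1}$, according as $d=3$, $d=4$ or $d\ge5$. Erhard
and Poisat \cite{EP} had found the corresponding orders for Wiener sausages. For
$d\ge4$, Bi, Cai, Li, R\'ath and Zhang \cite{BCLRZ} identified the leading constant,
for the following class of length distributions.

\begin{definition}
A sequence $(\rho_n)$ of laws on $\mathbb N$ with finite second moments is
\emph{appropriate} if $\mu_1(\rho_n)\to\infty$ and
\begin{equation}\label{eq:appropriate}
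\lim_{M\to\infty}\ \sup_n\ \frac1{\mu_2(\rho_n)}\sum_{l\ge M\mu_1(\rho_n)}l^2\rho_n(l)=0 .
\end{equation}
\end{definition}

The constant comes from the capacity of the range of a simple random walk $X$. By
\cite{JO} for $d\ge5$ and \cite{ASS18,ASS19} for $d=4$, the limit
\begin{equation}\label{eq:eps}
\varepsilon_d:=\lim_{T\to\infty}\frac{1+\one_{d=4}\log T}{T}\,
\E[\capa(\{X_0,\dots,X_T\})]
\end{equation}
exists in $(0,\infty)$, and $\varepsilon_4=\pi^2/8$.

\begin{theorem}[{\cite[Theorem 1.4]{BCLRZ}}]\label{thm:main}
Let $d\ge4$ and let $(\rho_n)$ be appropriate. Then $u_*(\rho_n)/u_n\to1$, where
\[
u_n:=\frac{\mu_1(\rho_n)\,(1+\one_{d=4}\log\mu_1(\rho_n))}{\varepsilon_d\,\mu_2(\rho_n)} .
\]
\end{theorem}

For instance, for geometric lengths of mean $n$ the threshold is asymptotic to
$1/(2\varepsilon_dn)$ if $d\ge5$ and to $4\log n/(\pi^2n)$ if $d=4$. We prove the
theorem in the form
\begin{equation}\label{eq:goal}
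1\le\liminf_{n\to\infty}\frac{u_*(\rho_n)}{u_n}
\le\limsup_{n\to\infty}\frac{u_*(\rho_n)}{u_n}\le1 .
\end{equation}

The proof in \cite{BCLRZ}, which is the only earlier one we know, compares the
cluster with a branching process, as Penrose \cite{Penrose} did for spread-out
percolation. It requires an exploration algorithm, a chain of couplings for
conditioned walks, variance bounds for the capacity and four-dimensional
non-intersection estimates. None of these is used below. Our only input on the
capacity is \eqref{eq:eps}, which is needed to state the theorem, and all dimensions
$d\ge4$ are treated together.

Here is an outline. Exactly $|\eta-\zeta|$ translates of a trajectory $\zeta$ meet a
trajectory $\eta$, where $\eta-\zeta$ is the Minkowski difference of the ranges.
Cutting both walks into blocks shows that this number is close in $L^2$ to a
deterministic multiple of the product of their lengths. A count of chains of
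trajectories then gives the lower bound.

For the upper bound, we measure the mass of a cluster near each site $x$ of a
coarse-grained plane with a test function $f_x$. These functions are built so that,
barring a rare overlap of two trajectories, mass $k$ at $x$ forces the Poisson
intensity of the trajectories touching the cluster to have mass at least
$(1+\delta)k$ at every neighbor of $x$. A finite cluster therefore produces a contour
along which this intensity is at least $(1+\delta)k$ while the realized mass is below
$k$. A single change of measure shows that such a shortfall is exponentially unlikely
in the length of the contour.

Several ingredients have precedents. From \cite{BCLRZ} we keep two ideas: discarding
atypical trajectories, partly through conditions on their sub-paths, and measuring the
overlap of two trajectories by the intensity of the walks that hit both. The relation
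between capacity and the volume of a sausage goes back to Kesten, Spitzer and Whitman
(see \cite{Spitzer}). For $d\ge5$, a law of large numbers for the Minkowski sum of two
ranges is in \cite[Theorem 1.1]{AOSS}. Counting chains, and bounding the count by a
norm of the connection kernel, is standard \cite{BJR,BJRspread}; see \cite{RR} for a
related second-moment criterion for clouds of walks. Lemma~\ref{lem:tilt} is a Poisson
version of the cluster fluctuation estimate of Aizenman, Kesten and Newman \cite{AKN}.
The test functions play the role of the compactly supported subsolutions in the theory
of spreading populations \cite{Weinberger}.

Section~\ref{sec:prelim} fixes notation and proves the law of large numbers.
Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:upper} derives the
upper bound from the existence of the test functions (Proposition~\ref{prop:test}),
which are constructed in Section~\ref{sec:test}.

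\section{Notations and preliminaries}\label{sec:prelim}

We fix $d\ge4$, an appropriate sequence $(\rho_n)$ and $\lambda>0$, and study
$\mathcal I^{u,\rho_n}$ at $u=\lambda u_n$. Throughout, $n$ is large and $o(1)$ refers
to $n\to\infty$. Positive constants $c,C$ may depend on any fixed parameter, but not
on $n$. We write $|\cdot|$ for both cardinality and Euclidean norm, and $\|\cdot\|_2$
for the $L^2$ norm of a random variable. Set
\[
N:=\mu_1(\rho_n),\qquad \kappa:=\frac{\varepsilon_d}{1+\one_{d=4}\log N},\qquad
v:=\frac{\lambda u_n}{N+1},\qquad r:=\Big\lceil\frac N{\log N}\Big\rceil .
\]

\medskip
\textbf{Trajectories and random walks:} Let $W$ be the countable set of finite
nearest-neighbor paths $\eta=(\eta(t))_{0\le t<S(\eta)}$ in $\Z^d$. We call $S(\eta)$,
the number of steps plus one, the \emph{size} of $\eta$. In set operations a
trajectory stands for its range, and $A-A':=\{x-x':x\in A,\ x'\in A'\}$. Thus $z+A'$
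meets $A$ if and only if $z\in A-A'$.

Let $X,X'$ be independent simple random walks from $0$, and write
$X[s,t)=(X_s,\dots,X_{t-1})$. For finite $A$ we have
$\capa(A)=\sum_{x\in A}P^x[\widetilde H_A=\infty]$, where $P^x$ is the law of the walk
from $x$ and $\widetilde H_A$ is its first positive time in $A$. We use Donsker's
theorem and the standard bounds (see \cite{LL})
\begin{equation}\label{eq:srw}
\sup_z\PP[X_t=z]\le Ct^{-d/2},\qquad \E[\diam X[0,t)]\le C\sqrt t\qquad(t\ge1).
\end{equation}
Let $\xi:=X[0,S)$, where $S-1\sim\rho_n$ is independent of $X$. Since
$v\kappa\mu_2(\rho_n)=\lambda N/(N+1)$, $\mu_2(\rho_n)\ge N^2$ and $r=o(N)$,
\begin{equation}\label{eq:norm}
v\kappa N^2\le\lambda,\qquad v\kappa\,\E[S^2]\to\lambda,\qquad
v\kappa\,\E[(S+r)^2]\to\lambda .
\end{equation}

\medskip
\textbf{The FRI point process:} The trajectories of the model form a Poisson process
$\cX$ on $W$ with intensity
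\[
\nu(\cdot):=v\sum_{z\in\Z^d}\PP[z+\xi\in\cdot\,].
\]
We view $\cX$ as a multiset, so that copies of one trajectory are distinct members. By
the Mecke formula \cite[Theorem 4.4]{LP}, the sum of a function $F\ge0$ over ordered
$k$-tuples of distinct members has mean $\int F\,d\nu^{\otimes k}$.

A \emph{chain} from a finite set $A\subset\Z^d$ is a finite sequence of distinct
members of $\cX$, the first meeting $A$ and each meeting the next. The \emph{cluster}
$\cC(A)$ consists of all members of such chains. The trajectories through a given site
have finite $\nu$-measure, so a.s.\ only finitely many members visit any finite set.
Hence $0$ lies in an infinite cluster of $\mathcal I^{u,\rho_n}$ exactly when
$\cC(\{0\})$ is infinite. By translation invariance, this has positive probability as
soon as $\PP[|\cC(A)|=\infty]>0$ for some finite $A$.

\medskip
\textbf{Minkowski differences:} For integers $s,t\ge1$ let
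$Y_{s,t}:=|X[0,s)-X'[0,t)|$.

\begin{lemma}\label{lem:lln}
\textup{(a)} Uniformly in $s,t\ge1$, we have
$\|Y_{s,t}\|_2\le(1+o(1))\,\kappa(s+r)(t+r)$.

\textup{(b)} Uniformly in $s,t\in[r,N\log N]$, we have
$\|Y_{s,t}-\kappa st\|_2=o(\kappa st)$.
\end{lemma}

\begin{proof}
Let $A$ be finite. Split the event that $z+X'[0,t)$ meets $A$ according to the time
$t-1-m$ and the place $x$ of the last visit, and sum over $z$. This gives
\[
\E|A-X'[0,t)|=\sum_{m=0}^{t-1}\sum_{x\in A}P^x[\widetilde H_A>m].
\]
By \eqref{eq:srw},
$P^x[m<\widetilde H_A<\infty]\le C|A|\sum_{j>m}j^{-2}\le C|A|/(m+1)$. Therefore
\begin{equation}\label{eq:sausage}
t\capa(A)\le\E|A-X'[0,t)|\le t\capa(A)+C|A|^2\log(t+1).
\end{equation}

Put $a=\lfloor N/\log^7N\rfloor$ and $b=\lfloor N/\log^4N\rfloor$. Since
$\log a\sim\log N$ and $\kappa\ge c/\log N$, \eqref{eq:eps} and \eqref{eq:sausage}
give $\E Y_{a,b}\le(1+o(1))\kappa ab$. For $s,t\ge r$, let $k=\lceil s/a\rceil$ and
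$l=\lceil t/b\rceil$, both of which are at least $\log^3N$. Then
\[
Y_{s,t}\le\sum_{i=1}^k\sum_{j=1}^lU_{ij},\qquad
U_{ij}:=\big|X[(i-1)a,ia)-X'[(j-1)b,jb)\big|.
\]
Each $U_{ij}$ has the law of $Y_{a,b}$, is at most $ab$, and depends only on the
increments inside its two blocks. So $U_{ij}$ and $U_{i'j'}$ are independent unless
$i=i'$ or $j=j'$, and
\begin{equation}\label{eq:second}
\E[Y_{s,t}^2]\le(kl)^2\Big((\E Y_{a,b})^2+\Big(\frac1k+\frac1l\Big)(ab)^2\Big)
\le(1+o(1))(\kappa st)^2,
\end{equation}
uniformly in $s,t\ge r$. As $Y_{s,t}\le Y_{s+r,t+r}$, this proves (a). In the range of
(b) we have $\log s\sim\log N$, so \eqref{eq:eps} and \eqref{eq:sausage} give
$\E Y_{s,t}\ge(1-o(1))\kappa st$. Together with \eqref{eq:second}, this proves (b).
\end{proof}

\section{Proof of the lower bound of (\ref{eq:goal})}\label{sec:lower}

Let $\lambda<1$. If $\cC(\{0\})$ is infinite, then there are chains from $\{0\}$ of
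every length. Let $\xi_0,\xi_1,\dots$ be independent copies of $\xi$. The trajectories
$z_i+\xi_i$, $0\le i\le k$, intersect as required of such a chain exactly when
$z_0\in-\xi_0$ and $z_i-z_{i-1}\in\xi_{i-1}-\xi_i$ for $1\le i\le k$. By the Mecke
formula, the expected number of chains with $k+1$ members is therefore
\[
v^{k+1}\,\E\big[\,|\xi_0|\cdot|\xi_0-\xi_1|\cdot|\xi_1-\xi_2|\cdots|\xi_{k-1}-\xi_k|\,\big].
\]
The factors in odd positions are independent, and so are those in even positions. The
Cauchy--Schwarz inequality, applied to these two groups, bounds the expression by
\[
v\|S\|_2\,\big(v\,\big\||\xi_0-\xi_1|\big\|_2\big)^k .
\]
By Lemma~\ref{lem:lln}(a) and \eqref{eq:norm},
\[
v\,\big\||\xi_0-\xi_1|\big\|_2\le(1+o(1))\,v\kappa\,\E[(S+r)^2]=\lambda+o(1).
\]
For large $n$, the expected number of chains thus tends to $0$ as $k\to\infty$. Hence
$\cC(\{0\})$ is a.s.\ finite, and $u_*(\rho_n)\ge\lambda u_n$. \qed

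\begin{remark}
Condition \eqref{eq:appropriate} has not been used so far. The lower bound holds
whenever $\mu_1(\rho_n)\to\infty$ and $\mu_2(\rho_n)<\infty$.
\end{remark}

\section{Proof of the upper bound of (\ref{eq:goal})}\label{sec:upper}

From now on $\lambda>1$. We state the properties of the test functions in
Subsection~\ref{sub:test}, and deduce percolation from them in
Subsection~\ref{sub:contour}.

\subsection{Test functions}\label{sub:test}
For $f:W\to[0,\infty)$ and finite $A,A'\subset\Z^d$, define
\begin{align}
\cK f(A)&:=\int f(\zeta)\,\one_{\{\zeta\text{ meets }A\}}\,\nu(d\zeta)
=v\,\E\sum_{z\in A-\xi}f(z+\xi),\label{eq:K}\\
J(A,A')&:=\nu(\zeta:\zeta\text{ meets both }A\text{ and }A')
=v\,\E|(A-\xi)\cap(A'-\xi)|.\label{eq:J}
\end{align}

\begin{proposition}\label{prop:test}
There exist $\delta>0$, an integer $L\ge1$ and a sequence $\alpha_n\to0$ such that,
for all large $n$, there are functions $f_x:W\to[0,1]$, $x\in\Z^2$, with finite
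supports $W_x$ and the following properties.
\begin{enumerate}
\item[(i)] $W_x\cap W_y=\emptyset$ if $|x-y|\ge L$, and $\int f_0\,d\nu\to\infty$.
\item[(ii)] If $|x-y|=1$ and $\eta\in W_x$, then
$\cK f_y(\eta)\ge(1+\delta)f_x(\eta)+\delta$.
\item[(iii)] Call $x$ \emph{tangled} if two distinct members $\eta,\zeta$ of $\cX$ lie
in $W_x$ and satisfy $J(\eta,\zeta)>\alpha_n$. Then
$\sup_x\PP[x\text{ is tangled}\,]\to0$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:test}.

\subsection{The contour argument}\label{sub:contour}
Fix a finite set $A$ and write $\cC=\cC(A)$. Let $V$ be the union of $A$ and the
ranges of the members of $\cC$, and put $\cC(f):=\sum_{\eta\in\cC}f(\eta)$. The next
lemma says that $\cC(f)$ is unlikely to be much smaller than $\cK f(V)$.

\begin{lemma}\label{lem:tilt}
For every $g:W\to[0,\infty)$,
\[
\E\big[\exp\big(\cK(1-e^{-g})(V)-\cC(g)\big);\ |\cC|<\infty\big]\le1 .
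\]
\end{lemma}

\begin{proof}
Let $\omega$ be a possible finite value of $\cC$, with multiplicities $\omega(\eta)$,
and let $V_\omega$ be the corresponding value of $V$. We have $\cC=\omega$ if and only
if the members of $\cX$ meeting $V_\omega$ are exactly those of $\omega$. Hence
\[
\PP[\cC=\omega]=e^{-\nu(\zeta\,:\,\zeta\text{ meets }V_\omega)}
\prod_{\eta\in W}\frac{\nu(\eta)^{\omega(\eta)}}{\omega(\eta)!}.
\]
Multiplying by the exponential in the statement gives the same formula with
$e^{-g}\nu$ in place of $\nu$. The expectation is therefore the probability that the
cluster of $A$ is finite in a Poisson process of intensity $e^{-g}\nu$.
\end{proof}

\begin{proof}[Proof of the upper bound of \eqref{eq:goal} assuming
Proposition~\ref{prop:test}]
Let $p:=24^{-8L^2}$, and fix $k\ge1$ with $e^{-k(\delta-\log(1+\delta))}\le p$.
Neither number depends on $n$. Take $A$ to be the union of the ranges of all
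trajectories in $W_0$. Call $x\in\Z^2$
\[
\text{\emph{full} if }\ \cK f_x(V)\ge(1+\delta)k,\qquad
\text{\emph{deficient} if it is full and }\ \cC(f_x)<k .
\]
Since $\cK f_0(V)=\int f_0\,d\nu$, the origin is full for large $n$.

\smallskip
\emph{Step 1: a full site with a non-full neighbor is tangled or deficient.}
Suppose that $x$ is not tangled and that $\cC(f_x)\ge k$. We show that each neighbor
$y$ of $x$ is full. By (ii), the sum of $\cK f_y(\eta)$ over the members of $\cC$ in
$W_x$ is at least $(1+\delta)k+\delta$, and every term is at least $\delta$. So some
$m\le(1+\delta)k/\delta+2$ of these members, say $\eta_1,\dots,\eta_m$, already
contribute at least $(1+\delta)k+\delta$. By Bonferroni's inequality and $f_y\le1$,
\[
\cK f_y(V)\ge\sum_{i}\cK f_y(\eta_i)-\sum_{i<j}J(\eta_i,\eta_j)
\ge(1+\delta)k+\delta-m^2\alpha_n\ge(1+\delta)k
\]
for large $n$.

\smallskip
\emph{Step 2: both defects are rare.}
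Let $\Gamma\subset\Z^2$ be a finite set of sites congruent modulo $L\Z^2$. The sets
$W_x$, $x\in\Gamma$, are disjoint by (i), so the sites of $\Gamma$ are tangled
independently. By (iii), for large $n$,
\begin{equation}\label{eq:tangled}
\PP[\text{all sites of }\Gamma\text{ are tangled}]\le p^{|\Gamma|}.
\end{equation}
Next let $f=\sum_{x\in\Gamma}f_x$ and $g=f\log(1+\delta)$. As $0\le f\le1$, concavity
gives $1-e^{-g}\ge\delta f/(1+\delta)$. If all sites of $\Gamma$ are deficient, the
exponent in Lemma~\ref{lem:tilt} is thus at least $|\Gamma|k(\delta-\log(1+\delta))$.
Markov's inequality yields
\begin{equation}\label{eq:deficient}
\PP[|\cC|<\infty,\text{ all sites of }\Gamma\text{ are deficient}]\le p^{|\Gamma|}.
\end{equation}

\smallskip
\emph{Step 3: counting contours.}
Suppose that $\cC$ is finite. By (i) we have $\sum_xf_x\le L^2$, so
$\sum_x\cK f_x(V)<\infty$ and only finitely many sites are full. The origin is then
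surrounded by a circuit of the dual lattice, each edge of which separates a full site
inside from a non-full site outside \cite[Proposition 11.2]{Grimmett}. If the circuit
has $m$ edges, there are between $m/4$ and $m$ such inner sites. By Step 1 each of
them is tangled or deficient. Hence at least $m/(8L^2)$ of them have the same defect
and are congruent modulo $L\Z^2$.

At most $m3^m\le6^m$ dual circuits of length $m$ surround the origin, and each has at
most $2^m$ sets of inner sites. By \eqref{eq:tangled} and \eqref{eq:deficient},
\[
\PP[|\cC|<\infty]\le\sum_{m\ge4}2\cdot12^m\,p^{m/(8L^2)}=\frac14 .
\]
So $u_*(\rho_n)\le\lambda u_n$ for large $n$.
\end{proof}

\section{Proof of Proposition \ref{prop:test}}\label{sec:test}

Condition \eqref{eq:appropriate} enters only here. For some $M_0$ the supremum in it
is at most $1/2$, which gives $\mu_2(\rho_n)\le2M_0^2N^2$. It follows that the
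variables $(S/N)^2$ are uniformly integrable, and that
\begin{equation}\label{eq:D}
D:=vN^{d/2}\ge cN^{d/2-2}/\kappa\ge c\log N .
\end{equation}
Up to a constant, $D$ is the mean number of trajectories started in a ball of radius
$\sqrt N$. Fix $\epsilon\in(0,1)$ with $(\lambda-\epsilon)(1-\epsilon)\ge1+\epsilon$.

In Subsection~\ref{sub:regular} we select the trajectories that will carry the test
functions. Subsection~\ref{sub:overlap} provides the estimate behind (iii), and
Subsection~\ref{sub:construction} completes the proof.

\subsection{Regular trajectories}\label{sub:regular}
Let $M,B\ge1$ be constants, to be fixed in Lemma~\ref{lem:regular}, and set
\[
I:=[N/M,MN],\qquad q:=\lfloor\log\log N\rfloor,\qquad\gamma:=q^{-1/3}.
\]
We cut each trajectory $\eta$ of size $s\in I$ into $q$ \emph{pieces}
$\eta^1,\dots,\eta^q$, where $\eta^i$ is the restriction of $\eta$ to $[t_{i-1},t_i)$
and $t_i=\lfloor is/q\rfloor$. The size of a piece is of order $N/q$, so it lies in
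$[r,N\log N]$.

We first add spatial information to Lemma~\ref{lem:lln}(b). Let $\Psi$ be the set of
$N^{-1/2}$-Lipschitz functions $\psi:\Z^d\to[0,1]$, and define
\[
Q_{\eta,\zeta}(\psi):=\sum_{z\in\eta-\zeta}\psi(z)
-\kappa\sum_{s<S(\eta)}\sum_{t<S(\zeta)}\psi(\eta(s)-\zeta(t)),\qquad
\Delta(\eta,\zeta):=\sup_{\psi\in\Psi}|Q_{\eta,\zeta}(\psi)| .
\]

\begin{lemma}\label{lem:spatial}
For fixed $M$, we have
$\beta_n:=\big(v\max_{s,t\in I}\E\,\Delta(X[0,s),X'[0,t))\big)^{1/2}\to0$.
\end{lemma}

\begin{proof}
Write $\eta=X[0,s)$ and $\zeta=X'[0,t)$, and let $\psi\in\Psi$. The sets
$\eta^i-\zeta^j$ cover $\eta-\zeta$. Comparing $\psi$ with its maximum on each of
them, we get
\[
Q_{\eta,\zeta}(\psi)\le\sum_{i,j}Q_{\eta^i,\zeta^j}(\psi)
\le\sum_{i,j}\Big(|Q_{\eta^i,\zeta^j}(1)|
+\kappa S(\eta^i)S(\zeta^j)\,\frac{\diam\eta^i+\diam\zeta^j}{\sqrt N}\Big)=:\Sigma .
\]
Applying this also to $1-\psi\in\Psi$ gives
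$\Delta(\eta,\zeta)\le\Sigma+|Q_{\eta,\zeta}(1)|$. By Lemma~\ref{lem:lln}(b),
\[
\E|Q_{\eta,\zeta}(1)|=o(\kappa st),\qquad
\E|Q_{\eta^i,\zeta^j}(1)|=o\big(\kappa S(\eta^i)S(\zeta^j)\big),
\]
uniformly in $s,t,i,j$. By \eqref{eq:srw}, each piece has expected diameter at most
$C\sqrt{N/q}$. Hence $\E\,\Delta(\eta,\zeta)=o(\kappa N^2)$, and \eqref{eq:norm}
concludes the proof.
\end{proof}

Let $\bar\eta:=S(\eta)^{-1}\sum_t\eta(t)$ be the barycenter of $\eta$. For fixed
$\eta$, let $Z_\eta$ be the centered random vector $(\eta(t)-\bar\eta)/\sqrt N$, where
the time $t$ is uniform. We write $\langle\cdot\rangle$ for the average over such
times, chosen independently for each vector that appears. Finally, for finite $A$ put
\[
\sigma(A):=v\,\big\||A-\xi|\big\|_2 .
\]

\begin{definition}
A trajectory $\eta$ is \emph{regular} if $S(\eta)\in I$ and
\begin{enumerate}
\item[(R1)] $|Z_\eta|\le B$ at all times, and
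$\langle(e\cdot Z_\eta)_+\rangle\ge1/B$ for every unit vector $e\in\mathbb R^d$;
\item[(R2)] $v\,\E[\Delta(\eta,\xi);\,S\in I]\le\beta_n$;
\item[(R3)] $\sigma(\eta^i)\le\gamma$ for $1\le i\le q$.
\end{enumerate}
The set $\Reg$ of regular trajectories is invariant under translations.
\end{definition}

\begin{lemma}\label{lem:regular}
One can fix $M$ and $B$ so that $v\kappa\,\E[S^2;\,\xi\in\Reg]\ge\lambda-\epsilon$ for
all large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, it suffices to show that
$\E[(S/N)^2;\,\xi\notin\Reg]\le\epsilon/(2\lambda)$. By uniform integrability, we can
fix $M$ with $\E[(S/N)^2;\,S\notin I]\le\epsilon/(4\lambda)$. Since $S/N\le M$ on
$\{S\in I\}$, it remains to make $\PP[S\in I,\,\xi\notin\Reg]$ arbitrarily small by
taking first $B$ and then $n$ large. Let $\eta=X[0,s)$. The following bounds are
uniform in $s\in I$.

For a path $w:[0,1]\to\mathbb R^d$ with mean $\bar w$, the functionals
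$\sup_t|w(t)-\bar w|$ and $\min_{|e|=1}\int_0^1(e\cdot(w(t)-\bar w))_+\,dt$ are
continuous in the uniform norm. For Brownian motion the first is a.s.\ finite. The
second is a.s.\ positive, because the path lies in no hyperplane. By Donsker's
theorem, (R1) fails with arbitrarily small probability once $B$ and $n$ are large.

The left side of (R2) has mean at most $\beta_n^2$, so (R2) fails with probability at
most $\beta_n$.

By Lemma~\ref{lem:lln}(a) and \eqref{eq:norm},
\[
\E[\sigma(\eta^i)^2]\le C(v\kappa)^2(N/q)^2\,\E[(S+r)^2]\le Cq^{-2}.
\]
So (R3) fails with probability at most $q\cdot Cq^{-2}\gamma^{-2}=Cq^{-1/3}$.
\end{proof}

\subsection{The overlap of two trajectories}\label{sub:overlap}
A ball of radius $\sqrt N$ carries about $D^2$ pairs of trajectories, so we need a
bound $o(D^{-2})$ for each pair. The point is that, by (R3), a large overlap must be
shared among several pieces.

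\begin{lemma}\label{lem:overlap}
For all $\zeta\in\Reg$, $z\in\Z^d$ and $s\in I$, the walk $\eta=z+X[0,s)$ satisfies
\[
\PP[\eta\in\Reg,\ J(\eta,\zeta)>6\gamma]\le Cq^{3d+3}D^{-3}.
\]
\end{lemma}

\begin{proof}
The set functions $J(\cdot,\zeta)$ and $\sigma$ are subadditive, and
$J(\cdot,\zeta)\le\sigma$. In particular $\sigma(\zeta)\le q\gamma$. Call a finite set
$A$ \emph{close} if $\sigma(A)\le\gamma$ and $J(A,\zeta)>\gamma/q$. By \eqref{eq:J}
and the Cauchy--Schwarz inequality,
\[
\sum_{y\in\Z^d}J(y+A,\zeta)=v\,\E\big[|A-\xi|\,|\zeta-\xi|\big]
\le\sigma(A)\sigma(\zeta)/v .
\]
As $\sigma$ is translation invariant and $\gamma\le1$, for any $A$ there are at most
$q^2/v$ vectors $y$ such that $y+A$ is close.

Let $i\ge2$. Condition on the walk up to time $t_{i-2}$, which determines
$\eta^1,\dots,\eta^{i-2}$, and on its increments after time $t_{i-1}$. Then $\eta^i$
is a fixed set translated by the independent vector $X_{t_{i-1}}-X_{t_{i-2}}$, a sum
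of at least $cN/q$ steps. By \eqref{eq:srw},
\begin{equation}\label{eq:close}
\PP[\eta^i\text{ is close}\mid\eta^1,\dots,\eta^{i-2}]
\le C(q/N)^{d/2}q^2/v\le Cq^d/D .
\end{equation}

If $\eta$ is regular and has at most five close pieces, then
$J(\eta,\zeta)\le5\gamma+q\cdot\gamma/q=6\gamma$. On the event in the statement there
are thus at least six close pieces. The indices of the second, fourth and sixth of
them are at least $2$, and differ by at least $2$. There are at most $q^3$ such
triples, and by \eqref{eq:close} each consists of close pieces with probability at
most $(Cq^d/D)^3$.
\end{proof}

\subsection{Construction of the test functions}\label{sub:construction}
Set $R:=6B^3/\epsilon$ and $h:=B^2/R^2$, and let $\phi(a):=(1-|a|^2/R^2)_+$ for
$a\in\mathbb R^d$. This function is $1$-Lipschitz. Viewing $\Z^2$ as a coordinate
plane of $\Z^d$, define
\begin{equation}\label{eq:f}
f_x(\eta):=\frac{S(\eta)}{MN}\;\phi\Big(\frac{\bar\eta}{\sqrt N}-hx\Big)\,
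\one_{\Reg}(\eta),\qquad x\in\Z^2 .
\end{equation}
Property (ii) will come from a deterministic inequality.

\begin{lemma}\label{lem:paraboloid}
If $\eta,\zeta\in\Reg$ and $|a|\le R$, then
$\langle\phi(a+Z_\eta-Z_\zeta)\rangle\ge(1-\epsilon)\phi(a)+2h$.
\end{lemma}

\begin{proof}
Let $Z=Z_\eta-Z_\zeta$ and $b=R^2-|a|^2=R^2\phi(a)\ge0$. Since $|Z|\le2B$,
\[
R^2\phi(a+Z)\ge(b-2a\cdot Z)_+-4B^2 .
\]
Put $m=\langle(b-2a\cdot Z)_+\rangle$. Jensen's inequality gives $m\ge b$. Applied to
$Z_\zeta$ alone and combined with (R1), it also gives
$m\ge\langle(-2a\cdot Z_\eta)_+\rangle\ge2|a|/B$. Using the first bound if $|a|<R/2$
and the second otherwise, we find $m\ge R/B$. Hence
\[
m-4B^2\ge(1-\epsilon)b+\epsilon R/B-4B^2=(1-\epsilon)b+2B^2 .
\]
Dividing by $R^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
We use the functions \eqref{eq:f}, with
\[
\delta:=\min\{\epsilon,\,h/(2M^2)\},\qquad L:=\lceil2R/h\rceil,\qquad
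\alpha_n:=6\gamma .
\]
Clearly $0\le f_x\le1$. By (R1), every trajectory in $W_x$ starts within distance
$(R+B)\sqrt N$ of $h\sqrt N\,x$, which leaves at most $CN^{d/2}$ starting points. In
particular $W_x$ is finite and $\nu(W_x)\le CD$.

\smallskip
(i) If $W_x$ and $W_y$ intersect, then $h|x-y|<2R$, so $|x-y|<L$. By
Lemma~\ref{lem:regular} and \eqref{eq:norm}, $\PP[\xi\in\Reg]\ge1/(\lambda M^2)$.
Together with \eqref{eq:D}, this gives
\[
\int f_0\,d\nu\ge\frac v{M^2}\,
\E\Big[\sum_{z\in\Z^d}\phi\Big(\frac{z+\bar\xi}{\sqrt N}\Big);\ \xi\in\Reg\Big]
\ge cD\to\infty .
\]

\smallskip
(ii) Let $|x-y|=1$ and $\eta\in W_x$, so that $a:=\bar\eta/\sqrt N-hx$ satisfies
$|a|<R$. For $\zeta\in\Reg$, the function $\psi(z):=\phi((z+\bar\zeta)/\sqrt N-hy)$
belongs to $\Psi$. By the definition of $\Delta$, the Lipschitz property of $\phi$ and
Lemma~\ref{lem:paraboloid},
\begin{align*}
\sum_{z\in\eta-\zeta}\psi(z)
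&\ge\kappa S(\eta)S(\zeta)\,\big\langle\phi\big(a+Z_\eta-Z_\zeta+h(x-y)\big)\big\rangle
-\Delta(\eta,\zeta)\\
&\ge\kappa S(\eta)S(\zeta)\big((1-\epsilon)\phi(a)+h\big)-\Delta(\eta,\zeta).
\end{align*}
Now $f_y(z+\zeta)=\psi(z)S(\zeta)/(MN)$ and $S(\zeta)\le MN$. We insert the last bound
into \eqref{eq:K}, and use (R2), Lemma~\ref{lem:regular} and $S(\eta)\ge N/M$:
\[
\cK f_y(\eta)\ge v\kappa\,\E[S^2;\,\xi\in\Reg]\;\frac{S(\eta)}{MN}
\big((1-\epsilon)\phi(a)+h\big)-\beta_n
\ge(1+\epsilon)f_x(\eta)+\frac h{M^2}-\beta_n .
\]
Since $\beta_n\to0$, this proves (ii).

\smallskip
(iii) By the Mecke formula, Lemma~\ref{lem:overlap} and the count of starting points
above,
\[
\PP[x\text{ is tangled}]
\le\sum_{\zeta\in W_x}\nu(\zeta)\,\nu\big(\eta\in W_x:J(\eta,\zeta)>6\gamma\big)
\le CD^2\cdot q^{3d+3}D^{-3}.
\]
By \eqref{eq:D}, this is at most $C(\log\log N)^{3d+3}/\log N$, which tends to $0$.
This proves the proposition, and with it Theorem~\ref{thm:main}.
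\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} M.~Aizenman, H.~Kesten and C.~M. Newman.
Uniqueness of the infinite cluster and continuity of connectivity functions for short
and long range percolation. \emph{Comm. Math. Phys.} 111 (1987), 505--531.

\bibitem{AOSS} A.~Asselah, I.~Okada, B.~Schapira and P.~Sousi.
Branching random walks and Minkowski sum of random walks. arXiv:2308.12948.

\bibitem{ASS18} A.~Asselah, B.~Schapira and P.~Sousi.
Capacity of the range of random walk on $\Z^d$.
\emph{Trans. Amer. Math. Soc.} 370 (2018), 7627--7645.

\bibitem{ASS19} A.~Asselah, B.~Schapira and P.~Sousi.
Capacity of the range of random walk on $\Z^4$.
\emph{Ann. Probab.} 47 (2019), 1447--1497.

\bibitem{BCLRZ} Y.~Bi, Z.~Cai, X.~Li, B.~R\'ath and Y.~Zhang.
Asymptotics for the percolation threshold of finitary random interlacements in four
and higher dimensions. arXiv:2510.14734.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan.
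The phase transition in inhomogeneous random graphs.
\emph{Random Structures Algorithms} 31 (2007), 3--122.

\bibitem{BJRspread} B.~Bollob\'as, S.~Janson and O.~Riordan.
Spread-out percolation in $\mathbb R^d$.
\emph{Random Structures Algorithms} 31 (2007), 239--246.

\bibitem{Bowen} L.~Bowen.
Finitary random interlacements and the Gaboriau--Lyons problem.
\emph{Geom. Funct. Anal.} 29 (2019), 659--689.

\bibitem{CZ21} Z.~Cai and Y.~Zhang.
Some rigorous results on the phase transition of finitary random interlacement.
arXiv:2101.08010.

\bibitem{CZ23} Z.~Cai and Y.~Zhang.
On the exact orders of critical value in finitary random interlacements.
\emph{Stochastic Process. Appl.} 159 (2023).

\bibitem{EP} D.~Erhard and J.~Poisat.
Asymptotics of the critical time in Wiener sausage percolation with a small radius.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016).

\bibitem{Grimmett} G.~Grimmett. \emph{Percolation}, 2nd edition. Springer, 1999.

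\bibitem{JO} N.~Jain and S.~Orey.
On the range of random walk. \emph{Israel J. Math.} 6 (1968), 373--380.

\bibitem{LP} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LL} G.~F. Lawler and V.~Limic.
\emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Penrose} M.~D. Penrose.
On the spread-out limit for bond and continuum percolation.
\emph{Ann. Appl. Probab.} 3 (1993), 253--276.

\bibitem{PYZ} E.~B. Procaccia, J.~Ye and Y.~Zhang.
Percolation for the finitary random interlacements. arXiv:1908.01954.

\bibitem{RR} B.~R\'ath and S.~Rokob. Percolation of worms. arXiv:2107.03259.

\bibitem{Spitzer} F.~Spitzer.
Electrostatic capacity, heat flow, and Brownian motion.
\emph{Z. Wahrsch. Verw. Gebiete} 3 (1964), 110--121.

\bibitem{Weinberger} H.~F. Weinberger.
Long-time behavior of a class of biological models.
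\emph{SIAM J. Math. Anal.} 13 (1982), 353--396.

\end{thebibliography}
\end{document}
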